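\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathcal F}
\newcommand{\Pj}{\mathcal P_1}
\newcommand{\W}{\mathcal W}
\newcommand{\En}{\mathcal E}
\newcommand{\ep}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\dv}{div}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{\bf Stochastic differential equations reflected in law\\
on infinitely many nonsmooth constraints}
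\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study nondegenerate stochastic differential equations (SDEs) in $\R^d$ whose marginal laws are kept in a moving set of probability measures by a minimal drift. The set may be given by an arbitrary family of constraints $Eh_i(t,X_t)\ge0$ with merely Lipschitz functions $h_i$. We prove uniqueness and H\"older stability of solutions. For conormal reflection, under a constraint qualification, we also prove strong existence and convergence of the penalization method. This is a counterpart, in the space of laws, of the theorems of Tanaka and of Lions and Sznitman. The same estimate shows that the mean-field Langevin dynamics is well posed for every energy which is convex along mixtures and Lipschitz in the Kantorovich distance. Applications to stochastic dominance constraints and to Wasserstein balls are given.
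\end{abstract}

\section{Introduction}

Let $K_t$, $t\in[0,T]$, be sets of probability measures on $\R^d$. This paper is concerned with the reflected SDE
\begin{equation}\label{eq1.1}
X_t=X_0+\int_0^tb(s,X_s)\,ds+\int_0^t\sigma(s,X_s)\,dW_s+k_t,
\qquad k_t=\int_0^tA(s,X_s)\nabla p_s(X_s)\,ds,
\end{equation}
in which the law $\mu_t$ of $X_t$ has to stay in $K_t$. The coefficients $b,\sigma$ are Lipschitz and $\sigma$ is nondegenerate. The positive definite matrix $A$ fixes the direction of reflection, which is \emph{normal} if $A=I$ and \emph{conormal} if $A=a:=\sigma\sigma^*/2$. The unknown deterministic function $p_t$ is an inner normal to $K_t$ at $\mu_t$. For convex $K_t$ this means that $\int p_t\,d(\nu-\mu_t)\ge0$ for all $\nu\in K_t$; the general definition is in Section 2. The model case is that of constraints
\begin{equation}\label{eq1.2}
Eh_i(t,X_t)\ge0,\quad i\in\mathcal I,
\end{equation}
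where $\mathcal I$ is an arbitrary set and the $h_i$ are only Lipschitz in $x$. Every convex set of laws which is closed in the Kantorovich distance has such a description.

For constraints on paths, Skorokhod's solution on the half-line \cite{Sk} was extended to convex domains by Tanaka \cite{Ta}, and to domains with exterior spheres by Lions and Sznitman \cite{LS} and Saisho \cite{Sa}. Constraints on the law were introduced by Briand, Elie and Hu \cite{BEH}. In dimension one, with a deterministic $k$ and an increasing bi-Lipschitz $h$, one constraint was treated by Briand, Chaudru de Raynal, Guillin and Labart \cite{BCGL} and two constraints by Falkowski and S\l omi\'nski \cite{FS}. Jarni, Laayoun and Missaoui \cite{JLM} keep an affine image of the vector $EX_t$ in a convex set. The closest work to ours is that of Briand, Cardaliaguet, Chaudru de Raynal and Hu \cite{BCCH}. They introduced normal reflection in law and proved well-posedness for one smooth constraint $H(\mu_t)\ge0$. Smooth equality constraints are studied in \cite{As,ENS}. Jabir \cite{Ja} constructed weak solutions, without a uniqueness statement, for sets which are convex along all couplings; for (\ref{eq1.2}) this corresponds to concave $h_i$.

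The usual proof of uniqueness for normal reflection estimates $E|X^1_t-X^2_t|^2$ for two solutions driven by the same noise. It needs an upper bound on $D^2p_t$. There is no such bound for (\ref{eq1.2}), where $\nabla p_t$ is only measurable and depends discontinuously on $\mu_t$. Convexity of $K_t$ gives just the inequality $\int(p^1_t-p^2_t)\,d(\mu^1_t-\mu^2_t)\le0$, which is the monotonicity of Lasry and Lions \cite{LL}. For degenerate noise this does not imply uniqueness (Example \ref{ex3}). Our main observation is that for nondegenerate noise it does.

Section 2 contains the definitions and assumptions. In Section 3 we consider SDEs with a measurable drift whose supremum is square integrable in time. We show that the marginal densities, smoothed at scale $\sqrt\ep$ and raised by $\ep$, have logarithmic gradients of order $\log(1/\ep)$.

In Section 4 we prove the basic estimate. Let $\W$ be the Kantorovich distance. We show that any two solutions of (\ref{eq1.1}) with $\int_0^T\Lip(p^i_t)^2dt<\infty$ satisfy
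\begin{equation}\label{eq1.3}
\sup_{t\le T}\W(\mu^1_t,\mu^2_t)\le C\Big(\W(\mu^1_0,\mu^2_0)+\int_0^T\Big(\int(p^1_t-p^2_t)\,d(\mu^1_t-\mu^2_t)\Big)^+dt\Big)^{\vartheta}
\end{equation}
with some $\vartheta>0$. This takes the place of Tanaka's inequality. It gives pathwise uniqueness and uniqueness in law for every direction $A$.

Section 5 is devoted to existence. We first solve the penalized equations. As a special case we get well-posedness of the mean-field Langevin dynamics for every convex $\W$-Lipschitz energy. For this dynamics see \cite{CCF,HRSS}, where the energy is differentiable. We then prove our main result, Theorem \ref{thm:main}. It says that under a constraint qualification the conormally reflected equation has a unique strong solution, and that the penalized equations converge to it. The sets $K_t$ may have infinitely many corners or an empty interior, and they need not be convex. If $\sigma$ is a constant multiple of the identity, then conormal reflection is the normal reflection of \cite{BCCH}. We do not treat the jumps and c\`adl\`ag barriers of \cite{FS}, nor the common noise and particle systems of \cite{BCCH}. Known results on SDEs with measurable drift are collected in the Appendix.

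Some notation is needed. $\Pj$ is the space of probability measures on $\R^d$ with finite first moment, and $\la f,\mu\ra=\int f\,d\mu$. By $\Lip_1$ we denote the set of functions $h$ with $h(0)=0$ and Lipschitz constant $\Lip(h)\le1$, so that $\W(\mu,\nu)=\sup_{h\in\Lip_1}\la h,\mu-\nu\ra$. We put $\nabla h=0$ where $h$ is not differentiable. A measure and its density are denoted by the same letter, and $\Ent(\mu)=\int\mu\log\mu$ ($+\infty$ if there is no density). The centred Gaussian density with covariance $sI$ is $\gamma_s$, and $\|\cdot\|_r$ is the $L^r$ norm. Repeated indices are summed. We write $f\asymp g$ if $C^{-1}g\le f\le Cg$.

\section{The Skorokhod problem with minimality condition in law}

Let $W$ be a $d$-dimensional $(\F_t)$-Wiener process and let $X_0$ be $\F_0$-measurable and square integrable. The following condition is assumed throughout the paper.

\begin{enumerate}
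\item[(A)] There is $L\ge1$ with the following properties. The Borel function $b:[0,T]\times\R^d\to\R^d$ is $L$-Lipschitz in $x$ and $|b(t,0)|\le L$. The $d\times d$ matrices $\sigma,A$ are $L$-Lipschitz in $(t,x)$, $A$ is symmetric and positive definite, and $\sigma,\sigma^{-1},A,A^{-1}$ are bounded by $L$. Either $|b|\le L$ or $A$ does not depend on $x$.
\end{enumerate}

By a \emph{potential} we mean a Borel function $p:[0,T]\times\R^d\to\R$ such that $p_t(0)=0$ and $\int_0^T\Lip(p_t)^2dt<\infty$. By Theorem \ref{thmA1}, for every potential equation (\ref{eq1.1}) has a unique strong solution. Its marginal laws are denoted by $\mu_t$.

\begin{definition}\label{def1}
Let $K_t\subset\Pj$, $t\in[0,T]$. A pair $(X,k)$ is a solution of the SDE reflected in law on $(K_t)$ if there is a potential $p$ such that
\begin{enumerate}[\bf(i)]
\item (\ref{eq1.1}) holds,
\item $\mu_t\in K_t$ for $t\in[0,T]$,
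\item for some nonnegative $\omega\in L^1(0,T)$ and a.e.\ $t$,
\[
\la p_t,\nu-\mu_t\ra\ge-\omega_t\,\W(\nu,\mu_t)^2,\quad\nu\in K_t.
\]
\end{enumerate}
\end{definition}

\begin{remark}
The quadratic term in (iii) corresponds to the exterior sphere in \cite{LS,Sa}. For convex $K_t$ it can be dropped: replace $\nu$ by $\mu_t+s(\nu-\mu_t)$ and let $s\downarrow0$. The same argument shows that if $\mu_t$ is an interior point of $K_t$, then $p_t$ attains its minimum $\mu_t$-a.e., and so $\nabla p_t(X_t)=0$ a.s. Thus $k$ acts only when $\mu_t$ is on the boundary.
\end{remark}

Uniqueness will require no assumption on $K_t$. For existence we take $K_t=\{\mu:H(t,\mu)\ge0\}$, where $H:[0,T]\times\Pj\to\R$ satisfies the next condition.

\begin{enumerate}
\item[(H)] There is a nonnegative $\kappa\in L^2(0,T)$ such that
\[
|H(t,\mu)-H(s,\nu)|\le\W(\mu,\nu)+\int_s^t\kappa_r\,dr,\quad s\le t.
\]
Moreover, for all $(t,\mu)$ the set $\partial H(t,\mu)$ of those $h\in\Lip_1$ for which
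\begin{equation}\label{eq2.1}
H(t,\nu)\le H(t,\mu)+\la h,\nu-\mu\ra+L\,\W(\nu,\mu)^2,\quad\nu\in\Pj,
\end{equation}
is nonempty.
\end{enumerate}

\begin{remark}\label{rem2}
(a) A finite-valued infimum of any family of functions $H_i$ satisfying (H) with the same $\kappa,L$ satisfies (H). Indeed, if $H_{i_n}(t,\mu)$ tends to the infimum and $h_n\in\partial H_{i_n}(t,\mu)$, then every locally uniform limit point of $\{h_n\}$ satisfies (\ref{eq2.1}). In particular, (H) covers (\ref{eq1.2}) if the $h_i$ are $1$-Lipschitz in $x$ and $|h_i(t,x)-h_i(s,x)|\le\int_s^t\kappa_r\,dr$.

(b) By the Hahn--Banach theorem, (H) holds for every concave $1$-Lipschitz function on $\Pj$. Up to a constant factor it also holds for $\Phi(\la h_1,\mu\ra,\dots,\la h_n,\mu\ra)$, if the $h_i$ are Lipschitz and $\nabla\Phi$ is bounded and Lipschitz.
\end{remark}

Suppose that $\lambda\in L^2(0,T)$ is nonnegative and that for a.e.\ $t$,
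\begin{equation}\label{eq2.2}
p_t\in\lambda_t\,\partial H(t,\mu_t),\qquad H(t,\mu_t)\ge0,\qquad\lambda_tH(t,\mu_t)=0.
\end{equation}
Then (ii) and (iii) hold with $\omega=L\lambda$. We also record a consequence of (\ref{eq2.1}). If $H^1,H^2$ satisfy (H) and $p^i\in\lambda^i\partial H^i(t,\mu^i)$ with $\lambda^i\ge0$, then
\begin{align}\label{eq2.3}
\la p^1-p^2,\mu^1-\mu^2\ra&\le\lambda^1\big(H^1(t,\mu^1)-H^1(t,\mu^2)\big)+\lambda^2\big(H^2(t,\mu^2)-H^2(t,\mu^1)\big)\nonumber\\
&\quad+L(\lambda^1+\lambda^2)\W(\mu^1,\mu^2)^2.
\end{align}

\section{Estimates for marginal laws}

In this section $X$ is the solution of
\begin{equation}\label{eq3.1}
dX_t=(b+\beta)(t,X_t)\,dt+\sigma(t,X_t)\,dW_t,\qquad|\beta(t,x)|\le\Lambda_t,
\end{equation}
where $\beta$ is Borel, $\Lambda\ge1$ and $\Lambda\in L^2(0,T)$. Constants depend only on $d,T,L$. For $\ep\in(0,e^{-2}]$ set
\[
q=\log(1/\ep),\qquad m_t=\gamma_\ep*\mu_t,\qquad\Lambda^*_t=\sup_{0\le s<t}\frac1{t-s}\int_s^t\Lambda_r\,dr .
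\]
By the Hardy--Littlewood theorem $\|\Lambda^*\|_2\le C\|\Lambda\|_2$, and $\Lambda\le\Lambda^*$ a.e. We fix $t>0$ with $\Lambda^*_t<\infty$ and write $\tau=t+\ep$. Since $\int_u^t\Lambda\le\Lambda^*_t(\tau-u)$, integration by parts gives
\begin{equation}\label{eq3.2}
\int_s^r\frac{\Lambda_u}{\tau-u}\,du\le\Lambda_t^*\Big(1+\log\frac{\tau-s}{\tau-r}\Big),\quad0\le s\le r\le t.
\end{equation}
By considering separately $|y|^2\le Cq\ep$ and $|y|^2>Cq\ep$ we also get
\begin{equation}\label{eq3.3}
(|y|/\sqrt\ep)^j\gamma_\ep(y)\le Cq^{j/2}(\gamma_\ep(y)+\ep),\quad j=1,2.
\end{equation}
In particular, $\log(\gamma_\ep+\ep)$ and $\log(m_t+\ep)$ are Lipschitz with constant $C\sqrt{q/\ep}$. Our aim is to replace the latter constant by a multiple of $q$.

For $x\in\R^d$ let $(x_r)_{r\le t}$ solve $\dot x_r=b(r,x_r)$, $x_t=x$, and put $U_r=X_r-x_r$.

\begin{lemma}\label{lem1}
There is a constant $c_0\ge1$ such that, with $Q_r(x)=E\gamma_{c_0(\tau-r)}(U_r)$,
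\[
|\nabla m_t(x)|\le\frac{CQ_s(x)}{\sqrt{\tau-s}}+C\int_s^t\frac{\Lambda_rQ_r(x)}{\tau-r}\,dr,\quad0\le s\le t.
\]
\end{lemma}
\begin{proof}
Let $\Gamma_r$ be the centred Gaussian density with covariance $\ep I+2\int_r^ta(u,x_u)\,du$. This matrix is comparable with $(\tau-r)I$, so
\[
|y|^i|D^j\Gamma_r(y)|\le C(\tau-r)^{(i-j)/2}\gamma_{c_0(\tau-r)}(y),\quad i\le1,\ j\le3.
\]
We have $\partial_lm_t(x)=-E\,\partial_l\Gamma_t(U_t)$ and $\partial_r\Gamma_r+a_{ij}(r,x_r)\partial_{ij}\Gamma_r=0$. By It\^o's formula, the derivative of $r\mapsto E\,\partial_l\Gamma_r(U_r)$ equals
\[
E\Big[\big(b(r,X_r)-b(r,x_r)+\beta(r,X_r)\big)\cdot\nabla\partial_l\Gamma_r(U_r)+\big(a_{ij}(r,X_r)-a_{ij}(r,x_r)\big)\partial_{ijl}\Gamma_r(U_r)\Big].
\]
As $a$ and $b$ are Lipschitz, its absolute value is at most $C\Lambda_rQ_r(x)/(\tau-r)$.
\end{proof}

The first consequence is a Besov estimate of a familiar type (cf.\ \cite{DR}).

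\begin{lemma}\label{lem2}
The measure $\mu_t$ has a density with finite entropy, and with $g_t=\Lambda^*_t+t^{-1/2}$,
\[
\|\mu_t(\cdot+z)-\mu_t\|_1\le Cg_t|z|^{1/2},\quad z\in\R^d.
\]
\end{lemma}
\begin{proof}
The map $x\mapsto x_r$ is a bi-Lipschitz bijection, so $\int Q_r\,dx\le C$. Lemma \ref{lem1} with $s=0$ and (\ref{eq3.2}) give $\|\nabla m_t\|_1\le Cqg_t$. Hence $\|\gamma_{2\ep}*\mu_t-\gamma_\ep*\mu_t\|_1\le Cg_t\ep^{1/4}$. Summing over dyadic scales we see that $\mu_t$ has a density and $\|\mu_t-m_t\|_1\le Cg_t\ep^{1/4}$. For $|z|\le e^{-1}$ the estimate follows on taking $\ep=|z|^2$, and for other $z$ it is trivial. Finally, $\|\gamma_{2\ep}*\mu_t-\gamma_\ep*\mu_t\|_\infty\le\ep^{-d/2}$, so the dyadic series converges also in $L^r$ for some $r>1$. Since $\mu_t$ has a second moment, its entropy is finite.
\end{proof}

Let $M_0\ge1$ be a constant, to be fixed in the next proof, and set
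\begin{equation}\label{eq3.4}
M_t=M_0\big(\Lambda^*_t+(q(t+\ep))^{-1/2}\big),\qquad\text{so that}\quad\int_0^TM_t^2\,dt\le CM_0^2(1+\|\Lambda\|_2^2)
\end{equation}
uniformly in $\ep$. The next lemma is a shift Harnack inequality. Its proof follows Wang's method of coupling by change of measure \cite{Wa}. We stop the coupling at time $t=\tau-\ep$, which keeps the cost of the multiplicative noise logarithmic in $\ep$.

\begin{lemma}\label{lem3}
For all $x,z\in\R^d$,
\[
m_t(x+z)+\ep\le Ce^{CqM_t|z|}\,(m_t(x)+\ep).
\]
\end{lemma}
\begin{proof}
Write $M=M_t$ and $\ell=1/(qM^2)$, and note that $\ell\le\min(1,\tau)$. If $\ell\le\ep$, then $\sqrt{q/\ep}\le qM$ and the claim follows from (\ref{eq3.3}). So assume that $\ell>\ep$ and put $s=\tau-\ell\in[0,t)$. By iteration it suffices to show that $m_t(x-z)+\ep\asymp m_t(x)+\ep$ for $|z|\le1/(qM)$. Until $M_0$ is fixed, constants do not depend on it.

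Let $Y$ be the solution on $[s,t]$ of the Lipschitz equation
\[
dY_r=(b(r,Y_r)+\theta_r)\,dr+\sigma(r,Y_r)\,dW_r,\quad Y_s=X_s,\qquad\theta_r=\frac{z-D_r}{\tau-r},\quad D=Y-X.
\]
Put $\bar b_r=b(r,Y_r)-b(r,X_r)$ and $\bar\sigma_r=\sigma(r,Y_r)-\sigma(r,X_r)$. By It\^o's formula,
\[
\theta_r=\frac z\ell+\int_s^r\frac{\beta(u,X_u)-\bar b_u}{\tau-u}\,du-N_r,\qquad N_r=\int_s^r\frac{\bar\sigma_u\,dW_u}{\tau-u}.
\]
Let $V_r=(\tau-r)|N_r|^2+\int_s^r|N_u|^2du$. Let $\zeta$ be the first time in $[s,t]$ at which $V_r=1/q$ or $|D_r|=1$, with $\zeta=\infty$ if there is none. Since $|z|/\ell\le M$, for $r\le\zeta\wedge t$ we get from (\ref{eq3.2}) that $|\theta_r|\le CM(1+\log\frac\ell{\tau-r})+|N_r|$. Therefore, for such $r$,
\begin{equation}\label{eq3.5}
(\tau-r)|\theta_r|^2+\int_s^r|\theta_u|^2du\le CM^2\ell+2V_r\le\frac Cq,\qquad|D_r|\le|z|+(\tau-r)|\theta_r|\le\frac C{qM}.
\end{equation}
Again by It\^o's formula,
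\[
V_r=2\int_s^rN_u\cdot\bar\sigma_u\,dW_u+\int_s^r\frac{\operatorname{tr}\bar\sigma_u\bar\sigma_u^*}{\tau-u}\,du.
\]
Up to time $\zeta\wedge t$, the last integral is at most $C(qM)^{-2}\log(\ell/\ep)\le C/(qM^2)$, and the quadratic variation of the martingale is at most $Cq^{-3}M^{-2}$. If $M_0$ is large, then $|D|$ does not reach $1$ by that time, and on $\{\zeta<\infty\}$ the martingale reaches $1/(2q)$. By the exponential martingale inequality we can fix $M_0$ so that
\begin{equation}\label{eq3.6}
P(\zeta<\infty)\le\exp(-qM^2/C)\le\ep^{1+d/2}.
\end{equation}

Let $\bar Y$ solve the equation for $Y$ with the process $\theta_r$ replaced by $\theta_r\mathbf 1_{\{r<\zeta\}}$. By Girsanov's theorem there is a measure $\bar P$, equal to $P$ on $\F_s$, under which $\bar Y$ solves (\ref{eq3.1}) with $\beta=0$. Thus $n(x)=\bar E\gamma_\ep(x-\bar Y_t)$ does not depend on $z$. By (\ref{eq3.5}), the norms of $d\bar P/dP$ in $L^q(P)$ and of $dP/d\bar P$ in $L^q(\bar P)$ are at most $C$. Recall that $\ep^{-1/q}=e$. So for a random variable $0\le Z\le\ep^{-d/2}$, H\"older's inequality gives
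\[
\bar EZ\le C\ep^{-d/(2q)}(EZ+\ep)^{1-1/q}\le C(EZ+\ep),
\]
and the same holds with $P$ and $\bar P$ interchanged. Hence $n(x)+\ep\asymp E\gamma_\ep(x-\bar Y_t)+\ep$.

On $\{\zeta=\infty\}$ we have $|\bar Y_t-X_t-z|=\ep|\theta_t|\le C\sqrt{\ep/q}$ by (\ref{eq3.5}). Since $\log(\gamma_\ep+\ep)$ is $C\sqrt{q/\ep}$-Lipschitz, on this event
\[
\gamma_\ep(x-\bar Y_t)+\ep\asymp\gamma_\ep(x-z-X_t)+\ep .
\]
By (\ref{eq3.6}), the complementary event contributes at most $2\ep$ to the expectation of either side. Thus $n(x)+\ep\asymp m_t(x-z)+\ep$. It remains to compare this with the case $z=0$.
\end{proof}

\begin{proposition}\label{prop1}
For all $x\in\R^d$,
\begin{equation}\label{eq3.7}
|\nabla m_t(x)|\le CqM_t\,(m_t(x)+\ep)
\end{equation}
and
\begin{equation}\label{eq3.8}
\int\frac{|x-y|^2}\ep\,\gamma_\ep(x-y)\,\mu_t(dy)\le CM_t\,(m_t(x)+\ep).
\end{equation}
\end{proposition}
\begin{proof}
Write $M=M_t$ and $\delta=1/(qM)$. Suppose first that $\delta^2\le\ep$. For a basis vector $e_i$,
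\[
\gamma_\ep(y+\delta e_i)+\gamma_\ep(y-\delta e_i)=2e^{-\delta^2/(2\ep)}\cosh(\delta y_i/\ep)\,\gamma_\ep(y)\ge\delta|\partial_i\gamma_\ep(y)|,
\]
so (\ref{eq3.7}) follows from Lemma \ref{lem3}. Estimate (\ref{eq3.8}) follows from (\ref{eq3.3}), because $q\le C/(q\sqrt\ep)\le CM$.

Now suppose that $\delta^2>\ep$. By Lemma \ref{lem3}, for every $c>0$,
\begin{equation}\label{eq3.9}
\gamma_u*\mu_t=\gamma_{u-\ep}*m_t\le C(c)\,(m_t+\ep),\quad\ep\le u\le c\delta^2.
\end{equation}
The case $u=2\ep$ gives (\ref{eq3.8}). Put $s=\tau-\delta^2\in[0,t)$, and let $r\in[s,t]$ and $u=\tau-r$. Then $\int_r^t\Lambda\le Mu\le\sqrt u$. By Gronwall's and Doob's inequalities, $|U_t|\le C(|U_r|+\sqrt u)$ with conditional probability at least $1/2$ given $\F_r$. Hence for a large constant $c_1$,
\[
\gamma_{c_0u}(U_r)\le C\,E(\gamma_{c_1u}(U_t)\,|\,\F_r).
\]
Taking expectations and using (\ref{eq3.9}) we get $Q_r(x)\le C(m_t(x)+\ep)$. Lemma \ref{lem1} and (\ref{eq3.2}) now give
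\[
|\nabla m_t(x)|\le C\big(\delta^{-1}+M(1+\log(\delta^2/\ep))\big)(m_t(x)+\ep),
\]
which implies (\ref{eq3.7}).
\end{proof}

\section{Stability and uniqueness of solutions}

\begin{theorem}\label{thm1}
Let $X^1,X^2$ be solutions of {\rm(\ref{eq1.1})} with potentials $p^1,p^2$, and let $\omega,\eta\ge0$ be integrable functions such that for a.e.\ $t$,
\begin{equation}\label{eq4.1}
\la p^1_t-p^2_t,\mu^1_t-\mu^2_t\ra\le\omega_t\,\W(\mu^1_t,\mu^2_t)^2+\eta_t .
\end{equation}
Assume that $E|X_0^i|^2$, $\int_0^T\Lip(p^i_t)^2dt$ and $\int_0^T\omega_t\,dt$ are at most $R$. Then there are $C,\vartheta>0$, depending only on $d,T,L,R$, such that
\[
\sup_{t\le T}\W(\mu^1_t,\mu^2_t)\le C\Delta^\vartheta,\qquad\text{where}\quad\Delta=\W(\mu^1_0,\mu^2_0)+\int_0^T\eta_t\,dt.
\]
\end{theorem}

We measure the difference of the laws in an $H^{-1}$ norm weighted by the laws themselves. In this norm the potentials contribute essentially the left-hand side of (\ref{eq4.1}). The weight is handled by a Bochner type identity, as in the Eulerian calculus of \cite{DS,OW}. The remaining terms are linear in the logarithmic gradient of the weight. By Proposition \ref{prop1} they cost one factor $\log(1/\ep)$, which can be absorbed as in Yudovich's uniqueness proof for the Euler equations \cite{Yu}.

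\begin{proof}
Constants may now depend on $R$. Both processes satisfy (\ref{eq3.1}) with $\Lambda_t=1+L\Lip(p^1_t)+L\Lip(p^2_t)$, and their second moments are bounded on $[0,T]$. We first prove the estimate on an interval $[0,T_1]$ on which $\int\Lambda^2$ is smaller than a constant chosen in Step 5. We use the notation of Section 3, work at a.e.\ time $t$, and usually omit $t$. Recall that $\Lambda\le M$, $\Lambda\le g$ and $\int_0^T(M^2+g)\,dt\le C$.

\medskip\noindent\emph{Step 1. The smoothed equations.} Let $m^i=\gamma_\ep*\mu^i$, $p^i_\ep=\gamma_\ep*p^i$ and $\bar a=-\dv(\gamma_\ep*a)$. The Fokker--Planck equation gives $\partial_tm^i=-\dv J^i$, where
\[
J^i=\gamma_\ep*\big((b+A\nabla p^i)\mu^i\big)-\dv\big(\gamma_\ep*(a\mu^i)\big)=-a\nabla m^i+m^i(b+\bar a+A\nabla p^i_\ep)+r^i
\]
and
\begin{align*}
r^i(x)&=\int\gamma_\ep(x-y)\big[b(y)-b(x)+(A(y)-A(x))\nabla p^i(y)\big]\mu^i(y)\,dy\\
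&\quad+\int\big[\gamma_\ep(x-y)A(x)\nabla p^i(y)-(a(y)-a(x))\nabla\gamma_\ep(x-y)\big]\big(\mu^i(y)-m^i(x)\big)\,dy.
\end{align*}
Set $w=m^1-m^2$ and $\rho=m^1+m^2+\ep$. Then
\begin{equation}\label{eq4.2}
|\nabla\rho|\le CqM\rho,\qquad|r^i|\le CM\rho,\qquad\|r^i\|_1\le C\Lambda g\,\ep^{1/4}.
\end{equation}
Indeed, the first bound is (\ref{eq3.7}). The first integral in $r^i$ is at most $C\Lambda\sqrt{\ep q}\,\rho$ by (\ref{eq3.3}), and its $L^1$ norm is at most $C\Lambda\sqrt\ep$. The second is at most $CM\rho$ by (\ref{eq3.8}). By Lemma \ref{lem2} its $L^1$ norm is at most
\[
C\Lambda\iint(1+|z|^2/\ep)\gamma_\ep(z)\gamma_\ep(z')\,\|\mu^i(\cdot-z)-\mu^i(\cdot-z')\|_1\,dz\,dz'\le C\Lambda g\,\ep^{1/4}.
\]

\medskip\noindent\emph{Step 2. The energy.} Let $\varphi\in H^1(\R^d)$ be the solution of
\begin{equation}\label{eq4.3}
\ep\varphi-\dv(\rho A\nabla\varphi)=w .
\end{equation}
The matrix $\rho A$ is bounded, Lipschitz and uniformly elliptic, and $w\in L^2$. So $\varphi\in H^2(\R^d)$. Set
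\[
v=\nabla\varphi,\qquad G=Av\cdot v,\qquad\En=\int w\varphi=\int(\rho G+\ep\varphi^2),\qquad\mathcal D=\int\rho|D^2\varphi|^2.
\]
Let $\alpha=1/(d+4)$. We claim that for every Lipschitz function $\psi$,
\begin{equation}\label{eq4.4}
\Big|\int(\rho-\ep)Av\cdot\nabla\psi-\int w\psi\Big|\le C\ep^\alpha(1+\sqrt\En)\Lip(\psi).
\end{equation}
As $\int w=0$, we may assume that $\psi\in\Lip_1$. Let $0\le\chi\le1$ be equal to $1$ for $|x|\le\ep^{-\alpha}$ and to $0$ for $|x|\ge2\ep^{-\alpha}$, with $|\nabla\chi|\le\ep^\alpha$. Testing (\ref{eq4.3}) with $\chi\psi$ shows that the difference in (\ref{eq4.4}) equals
\[
\int(\rho-\ep)Av\cdot\nabla((1-\chi)\psi)-\int w(1-\chi)\psi-\ep\int\big(Av\cdot\nabla(\chi\psi)+\varphi\chi\psi\big).
\]
By the second moment bound, the first two terms are at most $C\ep^\alpha\sqrt\En$ and $C\ep^\alpha$ in absolute value. The third is at most $C\ep^{1/2-\alpha(d+2)/2}\sqrt\En=C\ep^\alpha\sqrt\En$. This proves (\ref{eq4.4}). Since $\int(\rho-\ep)=2$ and $\W(m^i,\mu^i)\le C\sqrt\ep$, it follows that
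\begin{equation}\label{eq4.5}
\W(\mu^1,\mu^2)\le C(\sqrt\En+\ep^\alpha).
\end{equation}

\medskip\noindent\emph{Step 3. The derivative of the energy.} For fixed $\ep$, the functions $(1+|x|)m^i$, $\nabla m^i$, $J^i$ and $\dv J^i$ belong to $L^1\cap L^\infty$, with norms integrable in time. Hence $t\mapsto w$ is absolutely continuous in $L^2$, and the operator in (\ref{eq4.3}) is absolutely continuous in the norm of operators from $H^1$ to $H^{-1}$. So $\En$ is absolutely continuous. As $G\in W^{1,1}$,
\[
\En'=2\int\varphi\,\partial_tw-\int\partial_t(\rho A)v\cdot v=2\int(J^1-J^2)\cdot v-\int(J^1+J^2)\cdot\nabla G-\int\rho\,(\partial_tA)v\cdot v .
\]
Put $\pi=p^1_\ep-p^2_\ep$ and $f=\bar a+\frac12A\nabla(p^1_\ep+p^2_\ep)$. Then
\begin{align*}
J^1-J^2&=-a\nabla w+wb+wf+(r^1-r^2)+\tfrac12(\rho-\ep)A\nabla\pi,\\
J^1+J^2&=-a\nabla\rho+(\rho-\ep)b+j,
\end{align*}
where $|f|\le C\Lambda$ and $|j|\le CM\rho$. Thus $\En'=I_1+\dots+I_5$ with
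\begin{gather*}
I_1=-2\int a\nabla w\cdot v+\int a\nabla\rho\cdot\nabla G,\qquad I_2=2\int wb\cdot v-\int(\rho-\ep)b\cdot\nabla G,\\
I_3=2\int wf\cdot v-\int j\cdot\nabla G-\int\rho\,(\partial_tA)v\cdot v,\\
I_4=2\int(r^1-r^2)\cdot v,\qquad I_5=\int(\rho-\ep)Av\cdot\nabla\pi.
\end{gather*}

\medskip\noindent\emph{Step 4. Estimates of the five terms.} For vector fields $Y,Z\in H^1$ we have $\int\dv Y\dv Z=\int\partial_iY_k\,\partial_kZ_i$. So by (\ref{eq4.3}),
\[
-2\int a\nabla w\cdot v=2\int w\dv(av)=-2\ep\int av\cdot v-2\int\partial_i(\rho A_{kl}v_l)\,\partial_k(a_{in}v_n).
\]
Expand the last integral. The only term containing both $\nabla\rho$ and $D^2\varphi$ is
\[
-2\int\partial_i\rho\,a_{in}A_{kl}v_l\,\partial_{nk}\varphi,
\]
and it cancels with the corresponding term of $\int a\nabla\rho\cdot\nabla G$. The term quadratic in $D^2\varphi$ is
\[
-2\int\rho\operatorname{tr}(aD^2\varphi\,AD^2\varphi)\le-c\mathcal D,\quad c>0.
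\]
The other terms of the expansion, and the rest of $\int a\nabla\rho\cdot\nabla G$, are bounded by $C\int(|\nabla\rho||v|^2+\rho|v||D^2\varphi|+\rho|v|^2)$. By (\ref{eq4.2}),
\[
I_1\le-\tfrac c2\mathcal D+CqM\En.
\]

If $b$ is bounded, then testing (\ref{eq4.3}) with $b\cdot v$ gives
\[
I_2=2\int\rho\,(Av)_k\,\partial_kb_n\,v_n-\int\rho\,b_n(\partial_nA)v\cdot v-\ep\int(\varphi^2+G)\dv b\le C\En.
\]
If $b$ is unbounded, then $\partial_nA=0$ by (A), and the constant depends on $b$ only through its Lipschitz constant. We apply the bound to $b$ composed with projections onto large balls. Since $(1+|x|)m^i\in L^2\cap L^\infty$, dominated convergence again gives $I_2\le C\En$.

By (\ref{eq4.2}) and (\ref{eq4.3}), $|w|\le\ep|\varphi|+C\rho(|D^2\varphi|+qM|v|)$. Also $|\nabla G|\le C(|v||D^2\varphi|+|v|^2)$. Hence
\[
I_3\le\tfrac c2\mathcal D+C(M^2+q\Lambda M)\En.
\]
By (\ref{eq4.2}), $\int|r^i|^2/\rho\le CM^2g\,\ep^{1/4}$, so
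\[
I_4\le CM^2\En+g\,\ep^{1/4}.
\]
Finally, $\int w\pi=\la\gamma_{2\ep}*(p^1-p^2),\mu^1-\mu^2\ra$ differs from the left-hand side of (\ref{eq4.1}) by at most $C\Lambda\sqrt\ep$. By (\ref{eq4.4}), (\ref{eq4.1}) and (\ref{eq4.5}),
\[
I_5\le\eta+C(\omega+\Lambda)(\En+\ep^\alpha).
\]

\medskip\noindent\emph{Step 5. Conclusion.} We have shown that
\[
\En'\le C(M^2+\omega+q\Lambda M)\En+\eta+C\ep^\alpha(g+\omega).
\]
By (\ref{eq3.4}) and the Cauchy--Schwarz inequality, $C\int_0^{T_1}\Lambda M\,dt\le\alpha/2$ if $\int_0^{T_1}\Lambda^2dt$ is less than a small constant independent of $\ep$. The factor in Gronwall's lemma is then at most $Ce^{q\alpha/2}=C\ep^{-\alpha/2}$. At time $0$,
\[
\En_0\le\ep^{-1}\|w_0\|_2^2\le\ep^{-1}\|\nabla\gamma_\ep\|_2^2\,\W(\mu_0^1,\mu_0^2)^2\le C\ep^{-(d+4)/2}\Delta^2.
\]
Therefore
\[
\En_t\le C\ep^{-\alpha/2}\big(\ep^{-(d+4)/2}\Delta^2+\Delta+\ep^\alpha\big),\quad t\le T_1.
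\]
By (\ref{eq4.5}), $\W(\mu^1_t,\mu^2_t)\le C\ep^{\alpha/4}$ for every $\ep\in(0,e^{-2}]$ with $\ep^{d+4}\ge\Delta$. Since $\W(\mu^1_t,\mu^2_t)$ is bounded, in all cases
\[
\sup_{t\le T_1}\W(\mu^1_t,\mu^2_t)\le C\Delta^{\alpha^2/4}.
\]
The interval $[0,T]$ splits into a bounded number of intervals on which $\int\Lambda^2$ is that small. We restart the argument on each of them and compose the estimates.
\end{proof}

\begin{corollary}\label{cor1}
For arbitrary sets $K_t\subset\Pj$, the SDE reflected in law on $(K_t)$ has at most one solution $(X,k)$ with given $X_0,W$. Every solution is strong, and its law is determined by the law of $X_0$.
\end{corollary}
\begin{proof}
Take two solutions with the same initial law. By Definition \ref{def1}, (\ref{eq4.1}) holds with $\omega=\omega^1+\omega^2$ and $\eta=0$. Hence $\mu^1_t=\mu^2_t=:\mu_t$. Subtracting the two Fokker--Planck equations, for a.e.\ $t$ we get
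\[
\int A\nabla(p^1_t-p^2_t)\cdot\nabla\psi\,d\mu_t=0,\quad\psi\in C_c^\infty(\R^d).
\]
Since $\mu_t$ has a density, this extends to all Lipschitz $\psi$. The choice $\psi=p^1_t-p^2_t$ gives $\nabla p^1_t=\nabla p^2_t$ $\mu_t$-a.e. So both pairs solve (\ref{eq1.1}) with the potential $p^1$, and Theorem \ref{thmA1} applies.
\end{proof}

The next statement corresponds to the stability estimate of \cite[Section 2]{FS}.

\begin{corollary}\label{cor2}
Let $H^1,H^2$ satisfy {\rm(H)}. For $i=1,2$ let $X^i$ solve {\rm(\ref{eq1.1})} and {\rm(\ref{eq2.2})} with $H^i$ and $\lambda^i$, where $E|X^i_0|^2+\|\lambda^i\|_2^2\le R$. Then, with $C,\vartheta>0$ depending only on $d,T,L,R$,
\[
\sup_{t\le T}\W(\mu^1_t,\mu^2_t)\le C\big(\W(\mu^1_0,\mu^2_0)+\sup|H^1-H^2|\big)^\vartheta.
\]
\end{corollary}
\begin{proof}
By (\ref{eq2.2}) and (\ref{eq2.3}), condition (\ref{eq4.1}) holds with $\omega=L(\lambda^1+\lambda^2)$ and $\eta=(\lambda^1+\lambda^2)\sup|H^1-H^2|$.
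\end{proof}

\section{Existence of solutions and penalization}

We begin with a compactness lemma.

\begin{lemma}\label{lem4}
Assume {\rm(H)}. Let $(X^n,k^n)$ solve {\rm(\ref{eq1.1})} with the same $X_0,W$ and with potentials such that
\[
p^n_t\in\lambda^n_t\,\partial H(s_n(t),\mu^n_{s_n(t)})\quad\text{for a.e.\ }t.
\]
Here $s_n(t)\to t$ uniformly, $\lambda^n\ge0$, and $\lambda^n\to\lambda$ weakly in $L^2(0,T)$. Then along a subsequence
\begin{equation}\label{eq5.1}
\sup_{t\le T}\big(|X^n_t-X_t|+|k^n_t-k_t|\big)\to0\ \text{ in probability},\qquad\sup_{t\le T}\W(\mu^n_t,\mu_t)\to0,
\end{equation}
where $(X,k)$ solves {\rm(\ref{eq1.1})} with a potential such that $p_t\in\lambda_t\partial H(t,\mu_t)$ for a.e.\ $t$.
\end{lemma}
\begin{proof}
Pass to a subsequence such that $p^n_\cdot(x)$ converges weakly in $L^2(0,T)$ for all rational $x$. The limit extends to a potential $p$ with $\Lip(p_t)\le\lambda_t$. The weak convergence then holds for every $x$, for $\la p^n_\cdot,\nu\ra$ with $\nu\in\Pj$, and for $\nabla p^n_\ep(\cdot,x)$, where $p^n_\ep=\gamma_\ep*p^n$.

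Let $F^n=A(\nabla p^n-\nabla p^n_\ep)$ and $\Lambda^n=1+L\lambda^n$. For a probability density $\nu$ we have $|\la F^n(r,\cdot),\nu\ra|\le C\lambda^n_r\|A\nu-\gamma_\ep*(A\nu)\|_1$. We apply Lemma \ref{lem2} to the equation started at time $u$ and use the Markov property. This gives
\[
|E(F^n(r,X^n_r)\,|\,\F_u)|\le C\Lambda^n_r\min(1,\ep^{1/4}g^{n,u}_r),\quad r>u,
\]
with deterministic $g^{n,u}$ such that $\int_u^Tg^{n,u}_r\,dr\le C$. By the Cauchy--Schwarz inequality, the integral of the right-hand side in $r$ is at most $C\ep^{1/8}$. Expanding the square, we obtain
\begin{equation}\label{eq5.2}
\sup_nE\Big|\int_0^tF^n(r,X^n_r)\,dr\Big|^2\le C\ep^{1/8}.
\end{equation}

The processes $k^n$ are uniformly $1/2$-H\"older, so $\{(X^n,k^n,W)\}$ is tight. Let $(\tilde X,\tilde k,\tilde W)$ be a limit point in law. By \cite{JMP} it satisfies the first equality in (\ref{eq1.1}). For fixed $\ep$ the functions $A\nabla p^n_\ep$ are Lipschitz in $x$, with constants bounded in $L^2(0,T)$. Approximating a continuous path $y$ by step functions, we see that
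\[
\int_0^t(A\nabla p^n_\ep)(r,y^n_r)\,dr\to\int_0^t(A\nabla p_\ep)(r,y_r)\,dr
\]
whenever $y^n\to y$ uniformly. By (\ref{eq5.2}), $\tilde k_t$ is therefore the $L^2$ limit of $\int_0^t(A\nabla p_\ep)(r,\tilde X_r)\,dr$ as $\ep\to0$. By Lemma \ref{lem2} and lower semicontinuity of the total variation norm, the marginals of $\tilde X$ satisfy $\int_0^T\|\tilde\mu_r-\gamma_\ep*\tilde\mu_r\|_{TV}\,dr\le C\ep^{1/4}$. So they have densities for a.e.\ $r$, and $\tilde k_t=\int_0^t(A\nabla p)(r,\tilde X_r)\,dr$.

Thus the limit solves (\ref{eq1.1}) with the potential $p$. By Theorem \ref{thmA1} it is a fixed measurable function of the initial value and the Wiener process. Since $(X_0,W)$ does not depend on $n$, joint convergence in law implies convergence in probability. The second moments are bounded, so (\ref{eq5.1}) follows.

Finally, fix $\nu\in\Pj$. With $s=s_n(t)$ we have
\[
\la p^n_t,\nu-\mu^n_s\ra\ge\lambda^n_t\big(H(s,\nu)-H(s,\mu^n_s)-L\W(\nu,\mu^n_s)^2\big).
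\]
As $\mu^n_s\to\mu_t$ uniformly and $t\mapsto\mu_t$ is continuous, both sides converge weakly in $L^2(0,T)$ to the corresponding expressions for $p,\lambda,\mu$. Letting $\nu$ run over a countable dense set, we get $p_t\in\lambda_t\partial H(t,\mu_t)$ for a.e.\ $t$.
\end{proof}

\begin{theorem}\label{thm2}
Assume {\rm(H)}, and let $f:\R\to[0,\infty)$ be Lipschitz and nonincreasing. Then there is a unique solution $(X,k)$ of {\rm(\ref{eq1.1})} whose potential satisfies
\begin{equation}\label{eq5.3}
p_t\in f(H(t,\mu_t))\,\partial H(t,\mu_t)\quad\text{for a.e.\ }t.
\end{equation}
This solution is strong, and it is unique in law.
\end{theorem}
\begin{proof}
Since $f$ is nonincreasing, (\ref{eq2.3}) shows that any two solutions satisfy (\ref{eq4.1}) with $\eta=0$. Uniqueness follows as in Corollary \ref{cor1}.

Let $s_n(t)=jT/n$ for $t\in[jT/n,(j+1)T/n)$. On these intervals, one after another, we solve (\ref{eq1.1}) with a time independent potential chosen from $\lambda^n_t\partial H(s_n(t),\mu^n_{s_n(t)})$, where $\lambda^n_t=f(H(s_n(t),\mu^n_{s_n(t)}))$. We have $\lambda^n_t\le C(1+E|X^n_{s_n(t)}|)$, so the $\lambda^n$ are uniformly bounded by Gronwall's lemma. Lemma \ref{lem4} applies to a weakly convergent subsequence, and (\ref{eq5.1}) gives $\lambda_t=f(H(t,\mu_t))$.
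\end{proof}

Taking $f$ constant and using Remark \ref{rem2}(b), we obtain the following result on the mean-field Langevin dynamics.

\begin{corollary}
Let $F:\Pj\to\R$ be Lipschitz and convex along mixtures. Let $\partial F(\mu)$ be the set of functions $\psi\in\Lip(F)\Lip_1$ such that $F(\nu)\ge F(\mu)+\la\psi,\nu-\mu\ra$ for all $\nu$. Then the equation
\[
dX_t=\big(b(t,X_t)-\nabla\psi_t(X_t)\big)\,dt+\sigma(t,X_t)\,dW_t,\qquad\psi_t\in\partial F(\mu_t)\ \text{ for a.e.\ }t,
\]
has a unique strong solution for every square integrable $X_0$.
\end{corollary}

To pass to hard constraints we need a qualification of Mangasarian--Fromovitz type. It says that a slightly violated constraint can be improved by moving the mass along a Lipschitz vector field. It plays the role of the lower Lipschitz bound on $h$ in \cite{BCGL,FS}.

\begin{enumerate}
\item[(Q)] For every $R$ there is $c_R>0$ with the following property. If $\Ent(\mu)+\int|x|^2d\mu\le R$, $-c_R<H(t,\mu)<0$ and $h\in\partial H(t,\mu)$, then
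\[
\int\nabla h\cdot\xi\,d\mu\ge c_R\quad\text{for some }\xi:\R^d\to\R^d\text{ with }|\xi(0)|+\Lip(\xi)\le1.
\]
Moreover, either $H$ does not depend on $t$, or $c_R$ does not depend on $R$.
\end{enumerate}

\begin{theorem}\label{thm:main}
Assume {\rm(A)} with $A=a$, {\rm(H)} and {\rm(Q)}, and let $K_t=\{\mu:H(t,\mu)\ge0\}$. Suppose that $H(0,\mu_0)>0$, or that $H(0,\mu_0)\ge0$ and $\Ent(\mu_0)<\infty$.
\begin{enumerate}[\bf(i)]
\item The SDE reflected in law on $(K_t)$ has a unique strong solution $(X,k)$. It satisfies {\rm(\ref{eq2.2})} with some nonnegative $\lambda\in L^2(0,T)$.
\item Let $(X^n,k^n)$ be the penalized solutions, given by Theorem \ref{thm2} with $f(y)=ny^-$. Then {\rm(\ref{eq5.1})} holds for the whole sequence, and for some $C,\vartheta>0$,
\[
\sup_{t\le T}\W(\mu^n_t,\mu_t)\le Cn^{-\vartheta}.
\]
\end{enumerate}
\end{theorem}
\begin{proof}
Put $y^n_t=H(t,\mu^n_t)^-$ and $\lambda^n_t=ny^n_t$. We first show that for large $n$,
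\begin{equation}\label{eq5.4}
n\sup_{t\le T}(y^n_t)^2+\int_0^T(\lambda^n_t)^2dt\le C.
\end{equation}
If $H(0,\mu_0)>0$, then by uniqueness all the $X^n$ coincide with the unreflected diffusion on a common interval $[0,t_0]$. By Lemma \ref{lem2} we can choose $t_0$ so that $\Ent(\mu_{t_0})<\infty$. So we may assume that $\Ent(\mu_0)<\infty$. We drop the index $n$; constants will not depend on it.

By Theorem \ref{thmA2}, $\partial_t\mu+\dv(u\mu)=0$, where
\begin{equation}\label{eq5.5}
u=\tilde b+a\Big(\nabla p-\frac{\nabla\mu}\mu\Big),\qquad\tilde b=b-\dv a,
\end{equation}
and $U_t=\|u_t\|_{L^2(\mu_t)}$ is square integrable. Write $p_t=\lambda_th_t$ with $h_t\in\partial H(t,\mu_t)$. By (H), $t\mapsto H(t,\mu_t)$ is absolutely continuous, and for $s<t$,
\[
H(t,\mu_t)-H(s,\mu_s)\ge\int_s^t\!\!\int\nabla h_t\cdot u_r\,d\mu_r\,dr-\int_s^t\kappa_r\,dr-L\Big(\int_s^tU_r\,dr\Big)^2.
\]
Almost every $t$ is a Lebesgue point of $\kappa$, of $U$ and of the $L^1(\R^d)$-valued function $r\mapsto u_r\mu_r$. Hence $\frac d{dt}H(t,\mu_t)\ge\int\nabla h_t\cdot u_t\,d\mu_t-\kappa_t$ a.e., and therefore
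\begin{equation}\label{eq5.6}
\frac d{dt}\,\frac{ny_t^2}2\le-\int\nabla p_t\cdot u_t\,d\mu_t+\lambda_t\kappa_t .
\end{equation}
Set
\[
S_t=d\log(2\pi)+\int|x|^2d\mu_t,\qquad\Phi_t=\Ent(\mu_t)+S_t+\frac{ny_t^2}2 .
\]
The relative entropy of $\mu_t$ with respect to $\gamma_1$ is $\Ent(\mu_t)+S_t/2\ge0$. So $2\Phi_t\ge S_t+ny_t^2$. By Theorem \ref{thmA2}, (\ref{eq5.5}) and (\ref{eq5.6}), for some $c>0$,
\begin{equation}\label{eq5.7}
\Phi'\le\int a^{-1}(\tilde b-u)\cdot u\,d\mu+2\sqrt S\,U+\lambda\kappa\le-cU^2+CS+\lambda\kappa.
\end{equation}
Suppose that $\Phi_t\le R$ and $0<y_t<c_R$, and take $\xi$ from (Q) for $h_t$. By (\ref{eq5.5}),
\begin{equation}\label{eq5.8}
c_R\lambda\le\int\nabla p\cdot\xi\,d\mu=-\int\dv\xi\,d\mu+\int a^{-1}(u-\tilde b)\cdot\xi\,d\mu\le C(S+\sqrt S\,U).
\end{equation}

If $H$ does not depend on $t$, we take $\kappa=0$. Then (\ref{eq5.7}) bounds $\sup\Phi$ and $\int U^2$ by a constant $R$. In particular $y_t^2\le2R/n$, so $y_t<c_R$ for large $n$, and (\ref{eq5.8}) gives (\ref{eq5.4}).

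If $c_R=c_*$ for all $R$, then as long as $y<c_*$, (\ref{eq5.7}) and (\ref{eq5.8}) give
\[
\Phi'\le-\tfrac c2U^2+C(1+\kappa^2)\Phi .
\]
So $\Phi$ and $\int U^2$ are bounded, independently of $n$, until $y$ reaches $c_*$. Since $ny^2\le2\Phi$, this never happens for large $n$. Again (\ref{eq5.8}) gives (\ref{eq5.4}).

By (\ref{eq5.4}) and Lemma \ref{lem4}, every subsequence has a further subsequence along which $\lambda^n\to\lambda$ weakly and (\ref{eq5.1}) holds, with $p_t\in\lambda_t\partial H(t,\mu_t)$. Since $y^n\to0$, we have $H(t,\mu_t)\ge0$. Since $\lambda^n_tH(t,\mu^n_t)\le0$, we have $\lambda_tH(t,\mu_t)\le0$ a.e. This proves (\ref{eq2.2}), so $(X,k)$ is a solution. Corollary \ref{cor1} gives uniqueness, and hence convergence of the whole sequence. Finally,
\[
(\lambda^n_t-\lambda_t)\big(H(t,\mu^n_t)-H(t,\mu_t)\big)\le\lambda_ty^n_t=\lambda_t\lambda^n_t/n .
\]
By (\ref{eq2.3}), Theorem \ref{thm1} applies to $X^n$ and $X$ with $\Delta\le C/n$, and the rate follows.
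\end{proof}

Condition (Q) can often be checked without knowing $\partial H$. Let $\mu$ have a density and let $\mu^s$ be its image under $x\mapsto x+s\xi(x)$. By (\ref{eq2.1}) and dominated convergence,
\begin{equation}\label{eq5.9}
\int\nabla h\cdot\xi\,d\mu\ge\limsup_{s\downarrow0}\frac{H(t,\mu^s)-H(t,\mu)}s,\quad h\in\partial H(t,\mu).
\end{equation}

\begin{example}\label{ex1}
Let $H(t,\mu)=\inf_i\la h_i(t,\cdot),\mu\ra$ be as in Remark \ref{rem2}(a), and let $c>0$. In each of the following cases (\ref{eq5.9}) gives (Q), with $c_R$ independent of $R$.

(a) There is a unit vector $v$ such that $h_i(t,x+sv)-h_i(t,x)\ge cs$ for all $i,t,x$ and $s>0$. Take $\xi=v$.

(b) The constraints are those of \cite{FS}: $d=1$ and $l_t\le Eh(t,X_t)\le u_t$, where $h(t,x+s)-h(t,x)\ge cs$ for $s>0$. We assume that $l\le u$ have square integrable derivatives; the barriers may touch. If $H<0$, then one inequality fails and the other is strict. Take $\xi=1$ or $\xi=-1$.

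(c) The $h_i$ are concave in $x$, and $h_i(t,x_0)\ge c$ for some $x_0$ and all $i,t$. For $\xi(x)=x_0-x$ we have $H(t,\mu^s)\ge(1-s)H(t,\mu)+sc$. As an application, let $X$ be the value of a portfolio and $Z$ a benchmark. The requirement
\[
E(y-X_t)^+\le E(y-Z_t)^+,\quad y\in[y_1,y_2],
\]
is second order stochastic dominance on a range of levels. It is of the above type with $x_0=y_2$, provided that $E(y_1-Z_t)^+\ge c$ and the law of $Z_t$ moves in $\Pj$ with square integrable speed.
\end{example}

In the next example the normals are Kantorovich potentials, which in general are neither smooth, concave nor monotone.

\begin{example}\label{ex2}
Let $\nu\in\Pj$, $r>0$ and $H(\mu)=r-\W(\mu,\nu)$, so that the law of $X_t$ has to stay in a Wasserstein ball. Condition (H) holds by Remark \ref{rem2}. Since $H$ is concave, the quadratic term in (\ref{eq2.1}) can be dropped, and so $\la h,\nu-\mu\ra=\W(\mu,\nu)$ for $h\in\partial H(\mu)$.

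Suppose that (Q) fails for some $R$. Then there are $\mu_n$ with bounded entropies and second moments, and $h_n\in\partial H(\mu_n)$, such that $\W(\mu_n,\nu)>r$ and $\mu_n\nabla h_n\to0$ in the sense of distributions. The $\mu_n$ are tight and uniformly integrable, so this convergence is weak in $L^1$. Along a subsequence, $\mu_n\to\mu$ weakly in $L^1$ and in $\Pj$, and $h_n\to h$ locally uniformly. Hence $\la h,\nu-\mu\ra=\W(\mu,\nu)\ge r$.

For an optimal coupling $(Y,Z)$ of $\mu$ and $\nu$ we then have $h(Z)-h(Y)=|Z-Y|$. So $|\nabla h(Y)|=1$ a.s.\ on $\{Y\ne Z\}$, and there is a bounded set $B\subset\{|\nabla h|=1\}$ with $\mu(B)>0$. Since $\nabla h_n\to\nabla h$ weakly,
\[
\int_B|\nabla h_n-\nabla h|^2dx\le2\int_B(1-\nabla h_n\cdot\nabla h)\,dx\to0 .
\]
By uniform integrability, $\int_B\nabla h_n\cdot\nabla h\,d\mu_n\to\mu(B)>0$. This is a contradiction. Thus Theorem \ref{thm:main} applies to every ball of positive radius in $\Pj$.
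\end{example}

Neither the nondegeneracy of $\sigma$ in Corollary \ref{cor1} nor (Q) in Theorem \ref{thm:main} can be omitted.

\begin{example}\label{ex3}
(a) Let $d=2$, $T=2$, $X_0=0$, $b=0$, $A=I$ and $\sigma=\operatorname{diag}(1,0)$. Consider the constraint $Eh(X_t)\ge t-1$, where $h(x)=x_1+\psi(x_2)$ and $\psi(y)=\int_0^y\min(\sqrt{s^+},1)\,ds$. After normalization it satisfies (H) and (Q). Let $y$ vanish on $[0,1]$ and solve $\dot y=\psi'(y)/(1+\psi'(y)^2)$ on $[1,2]$. Put $\lambda_t=\mathbf 1_{\{t>1\}}/(1+\psi'(y_t)^2)$. Then $X_t=(W^1_t+\int_0^t\lambda_s\,ds,\,y_t)$ is a solution with the potential $p_t=\lambda_th$. As in Peano's example, there are infinitely many such $y$.

(b) Let $d=1$, $T=1$, $X_0=0$, $b=0$, $\sigma=\sqrt2$ and $A=a=1$. Let $h(x)=\min((x-N)^+,1)$ and $H(t,\mu)=\la h,\mu\ra+\frac12-t$. Then (H) holds, $H(0,\mu_0)>0$, and the sets $K_t$ are convex and have a common interior point. Moving mass inside $(-\infty,N)$ does not change $H$. So by Definition \ref{def1}(iii), $\mu_t$-a.e.\ point of this half-line minimizes $p_t$ on it, and $\nabla p_t$ vanishes at such points. A solution would therefore equal $\sqrt2W$ until it hits $N$. For large $N$ this gives $Eh(X_1)\le P(\sup_{t\le1}\sqrt2W_t\ge N)<\frac12$, so there is no solution.
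\end{example}

\section{Appendix. SDEs with measurable drift}

We collect the known facts on equation (\ref{eq3.1}) that were used above. As before, (A) is assumed and $\Lambda\in L^2(0,T)$.

\begin{theorem}\label{thmA1}
Equation {\rm(\ref{eq3.1})} has a strong solution, which is pathwise unique and unique in law. It is a Markov process, and $E\sup_{t\le T}|X_t|^2\le C(1+E|X_0|^2+\|\Lambda\|_2^2)$.
\end{theorem}

Weak existence, uniqueness in law and the Markov property follow from the Lipschitz case by Girsanov's theorem, because $\int_0^T|\sigma^{-1}\beta|^2dt$ is bounded by a constant. Krylov \cite[Theorem 2.4]{Kr} proved in particular that for $d\ge3$ a strong solution exists from every starting point, if $\sigma$ is bounded, uniformly nondegenerate and Lipschitz in $x$ and the supremum in $x$ of the drift is square integrable in time. By Cherny's theorem \cite{Ch}, strong existence and uniqueness in law imply pathwise uniqueness. Pathwise uniqueness extends to $d\le2$ by adding independent Brownian coordinates, and to unbounded $b$ by localization. The Yamada--Watanabe theorem then gives the statement.

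\begin{theorem}\label{thmA2}
Let $X$ solve {\rm(\ref{eq3.1})}, with $E|X_0|^2<\infty$ and $\Ent(\mu_0)<\infty$. Then $\mu_t\in W^{1,1}(\R^d)$ for a.e.\ $t$, and $\int_0^T\!\int|\nabla\mu_t|^2/\mu_t\,dx\,dt<\infty$. Consequently $\partial_t\mu+\dv(u\mu)=0$ with
\[
u=b+\beta-\dv a-a\nabla\mu/\mu\in L^2(\mu_t\,dt).
\]
The function $t\mapsto\Ent(\mu_t)$ is absolutely continuous, with derivative $\int\nabla\mu_t\cdot u_t\,dx$.
\end{theorem}

The bound on the Fisher information is \cite[Theorem 7.4.1]{BKRS}, applied after extending the coefficients slightly beyond $T$. The last assertion is the chain rule for displacement convex functionals \cite[Sections 10.1.2 and 10.4.3]{AGS}.

\end{document}
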